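\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ba{{\mathbf a}}\def\bc{{\mathbf c}}\def\be{{\mathbf e}}\def\bh{{\mathbf h}}
\def\bx{{\mathbf x}}\def\by{{\mathbf y}}\def\bz{{\mathbf z}}
\def\bF{{\mathbf F}}\def\bG{{\mathbf G}}
\def\uh{{\underline{\bh}}}\def\uy{{\underline{\by}}}\def\uz{{\underline{\bz}}}
\def\bbet{{\boldsymbol\beta}}\def\bgam{{\boldsymbol\gamma}}
\def\blam{{\boldsymbol\lambda}}\def\btet{{\boldsymbol\theta}}\def\bxi{{\boldsymbol\xi}}
\def\calC{{\mathcal C}}\def\calV{{\mathcal V}}\def\calZ{{\mathcal Z}}
\def\C{\mathbb C}\def\N{\mathbb N}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\frM{{\mathfrak M}}\def\frm{{\mathfrak m}}\def\frS{{\mathfrak S}}\def\frJ{{\mathfrak J}}
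\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\dd{{\,{\rm d}}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}

\title[Diagonal forms on hypersurfaces: a short proof]{A short proof of the Hasse principle for diagonal forms on lower-degree hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formula of Brandes and Parsell for the common zeros of one diagonal form of degree $k$ and several general forms of degree $d<k$. It rests on a Weyl-type inequality in which the savings from the two degrees are multiplied. As a consequence, the forms of degree $d$ need only satisfy Birch's condition. We never require more variables than the original theorem, and for a pair of forms with $k$ large in terms of $d$ we require fewer than half as many.
\end{abstract}
\maketitle

\section{Introduction}

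Let $k>d\ge2$, and let $F,G_1,\dots,G_\rho\in\Z[x_1,\dots,x_s]$ be forms, the first of degree $k$ and the others of degree $d$. Write $N_{F,\bG}(X)$ for the number of their common zeros in $\Z^s\cap[-X,X]^s$. The aim of the circle method is to show that
\begin{align}\label{asymp}
 N_{F,\bG}(X)=X^{s-k-\rho d}\Bigl(\chi_\infty\prod_p\chi_p+O(X^{-\nu})\Bigr)
\end{align}
for some $\nu>0$, where $\chi_\infty$ and $\chi_p$ are the real and $p$-adic densities of solutions.

For the forms $G_1,\dots,G_\rho$ alone, the corresponding formula is due to Birch \cite{Birch}. Let $\calV^*(\bG)\subseteq\C^s$ be the locus where their Jacobian matrix has rank less than $\rho$, and put $s^*=s-\dim\calV^*(\bG)$. Birch's condition is
\begin{align}\label{birch}
 s^*>2^{d-1}\rho(\rho+1)(d-1).
\end{align}
Browning and Heath-Brown \cite{BHB} extended his theorem to unequal degrees, with a number of variables that is exponential in $k$. Yeon \cite{Yeon} has recently lowered their bound for pairs of forms, though it remains exponential.

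When $F$ is diagonal with non-zero coefficients, Brandes and Parsell \cite{BP} obtained bounds that are quadratic in $k$. Put
\begin{align*}
 s_0(j)&=\min\{2^{j-1},\tfrac12j(j-1)+\lfloor\sqrt{2j+2}\rfloor\},\\
 \sigma_0(j)&=\min\{2^{j-1},(j-1)(j-2)+2\lfloor\sqrt{2j}\rfloor\}.
\end{align*}
Their main theorem \cite[Theorem~1.3]{BP} asserts \eqref{asymp} under the three conditions
\begin{gather}
 s>2^{d+1}s_0(k-d)+2^d(\rho+1)d\,\sigma_0(k-d),\label{BP1}\\
 \frac{2^{d-1}\rho d}{s^*}+\frac{2^d(\rho d+2)\sigma_0(k-d)}{s}<1,\label{BP2}\\
 \frac{2^{d-1}\rho(\rho+1)(d-1)}{s^*}+\frac{2^d(\rho+2)\sigma_0(k-d)}{s}<1.\label{BP3}
\end{gather}
For a single non-singular form $G$ only \eqref{BP1} is needed, and this is \cite[Theorem~1.1]{BP}. In that setting Theorin Johansson has sharpened the case $k=d+1$ in \cite{TJ1}, and has improved the treatment of sums of $n$-ary forms in \cite{TJ2}. Both papers keep the framework of \cite{BP}. They also announce a corrigendum to \cite{BP}, and in \cite{TJ2} the value of $\sigma_0(j)$ is raised to $j(j-1)$ for $j\ge6$.

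Here we give a simpler proof, which yields the theorem with the original, smaller values of $\sigma_0$. Throughout we write
\begin{align*}
 m=k-d+1,\qquad v=m(m+1),\qquad w=\min\{2^{m-1},m(m-1)\}.
\end{align*}

\begin{theorem}\label{T1}
Let $F$ be a non-singular diagonal form of degree $k$, and let $G$ be a non-singular form of degree $d$. Then \eqref{asymp} holds with $\rho=1$ whenever
\begin{align*}
 s>2^{d-1}\bigl(v+(2d-1)w\bigr).
\end{align*}
\end{theorem}

This bound agrees with \eqref{BP1} for $k\le d+2$ and is smaller otherwise. For fixed $d$ it is asymptotic to $2^ddk^2$, against $2^d(2d+1)k^2$. When $d=2$ and $k\ge7$, for instance, it equals $8k^2-20k+12$. The general result is as follows.

\begin{theorem}\label{T2}
Let $F$ be a non-singular diagonal form of degree $k$, and let $G_1,\dots,G_\rho$ be forms of degree $d$ satisfying Birch's condition \eqref{birch}. Suppose that
\begin{align}\label{main}
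 s>2^{d-1}\bigl(v+(\rho d+d-1)w\bigr).
\end{align}
Then \eqref{asymp} holds for some $\nu>0$. The product of local densities converges absolutely, and it is positive if the system has non-singular zeros over $\R$ and over every $\Q_p$.
\end{theorem}

Plainly \eqref{BP3} implies \eqref{birch}, and we check in Section~\ref{S5} that \eqref{BP1} implies \eqref{main}. Thus Theorem~\ref{T2} contains the theorem of Brandes and Parsell, and \eqref{BP2} can be dropped. The same proof covers their companion result \cite[Theorem~1.7]{BP}.

\begin{theorem}\label{T3}
Let $s=nu$, and let $F$ be a sum of $u$ non-zero $n$-ary forms of degree $k$ in disjoint sets of variables. Then Theorem~$\ref{T2}$ remains valid with $u$ in place of $s$ in \eqref{main}.
\end{theorem}

To explain the simplification, consider the exponential sum
\begin{align*}
 T(\alpha,\bbet)=\sum_{|\bx|\le X}e\bigl(\alpha F(\bx)+\bbet\cdot\bG(\bx)\bigr).
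\end{align*}
The earlier proofs bound it in two ways. Differencing $d$ times removes $\bG$ and gives a saving in terms of $\alpha$. A second differencing argument, quoted from \cite{BHB}, gives a saving in terms of $\bbet$. Only one saving can be used at any given point, so the two are balanced in two successive pruning arguments. This is the source of \eqref{BP2} and \eqref{BP3}.

We difference only $d-1$ times, and obtain the product of the two savings. Suppose for illustration that $\alpha=a/q$ and that $\bG$ is a single quadratic form $\bx\cdot B\bx$. One differencing step with shift $\bh$ makes this form linear, so the sum over $\bx$ already splits into one-dimensional Weyl sums. Weyl's inequality bounds their product in terms of $\bh\bmod q$ alone. On the other hand, $e(\alpha F(\bx))$ has period $q$, so the product is negligible unless $2q\beta B\bh$ is close to an integer vector. Birch's argument shows that this is rare \emph{within each residue class of $\bh$}. The savings therefore multiply. Proposition~\ref{P} is the general form of this inequality. It can be integrated directly, and the convergence of the singular series and integral then follows without further estimates.

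Several ingredients come from earlier work. The factorisation after differencing is due to Brandes and Parsell, as is the combination of a Weyl bound with a mean value for badly approximable $\alpha$. Lemma~\ref{L2} is a variant of their Lemma~2.2. Shifts by multiples of $q$ are used in the van der Corput step of \cite{BHB}, and Lemma~\ref{L3} is Birch's counting argument with an added shift. Deducing convergence from a minor arc bound is also a known device; compare Heath-Brown and Skorobogatov \cite{HBS}.

\textbf{Plan of the paper.}
Section~\ref{S2} states the three standard results on which we rely, and derives three lemmas. The product inequality and the minor arcs occupy Section~\ref{S3}, and Section~\ref{S4} completes the proof of Theorem~\ref{T2}. In Section~\ref{S5} we deduce Theorems~\ref{T1} and~\ref{T3} and compare our hypotheses with those of \cite{BP}.

\textbf{Notation.}
We put $r=d-1$, so that $m=k-r\ge2$, and $K=k+\rho d$. As usual $e(x)=e^{2\pi ix}$ and $\partial_\bh\phi(\bx)=\phi(\bx+\bh)-\phi(\bx)$. For a real vector, $|\bx|$ is the maximum norm and $\|\bx\|$ is the distance in that norm to the nearest integer vector. Underlined letters denote $r$-tuples of vectors, and $\oint$ denotes integration over a unit cube. The number $X$ is large, and $\eps>0$ is arbitrarily small and may vary between occurrences. Implied constants may depend on the forms and on $\eps$.

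\section{Weyl estimates and counting lemmas}\label{S2}

We use the following three results.

\emph{Vinogradov's mean value theorem} \cite{BDG,Wooley}. One has
\begin{align}\label{vmvt}
 \oint\Bigl|\sum_{|x|\le X}e(\theta_1x+\dots+\theta_mx^m)\Bigr|^v\dd\btet\ll X^{v/2+\eps}.
\end{align}

\emph{Weyl's inequality}. If $(a,q)=1$ and $|\theta_m-a/q|\le q^{-2}$, then for every interval $I$ of length $O(X)$ one has, uniformly in $\theta_1,\dots,\theta_{m-1}$,
\begin{align}\label{weyl}
 \sum_{x\in I}e(\theta_1x+\dots+\theta_mx^m)\ll X^{1+\eps}\bigl(q^{-1}+X^{-1}+qX^{-m}\bigr)^{1/w}.
\end{align}
This is \cite[Lemma~2.4]{Vaughan} when $w=2^{m-1}$. When $w=m(m-1)$ it is \cite[Theorem~5.2]{Vaughan} with the mean value theorem of degree $m-1$ inserted. The same bound covers short intervals because $w\ge m$.

\emph{Davenport's shrinking lemma} \cite[Lemma~12.6]{Dav}. If $P\ge1$, $0<\delta\le1/P$ and $0<\tau\le1$, then, uniformly in real symmetric $s\times s$ matrices $\Lambda$,
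\begin{align}\label{shrink}
 \#\{\bz\in\Z^s:|\bz|<P,\ \|\Lambda\bz\|<\delta\}\ll\tau^{-s}\,\#\{\bz\in\Z^s:|\bz|<\tau P,\ \|\Lambda\bz\|<\tau\delta\}.
\end{align}

It is convenient to measure rational approximation by a height. For $j\ge2$ put
\begin{align*}
 H_j(\theta)=\min\Bigl\{X,\ \min_{q\in\N}\bigl(q+X^j\|q\theta\|\bigr)\Bigr\}.
\end{align*}
From the definition, $H_j(c\theta)\gg H_j(\theta)$ for any fixed non-zero integer $c$, and
\begin{align}\label{stable}
 H_j(\theta')\asymp H_j(\theta)\quad\text{whenever}\quad\|\theta'-\theta\|\ll X^{-j}.
\end{align}
Write $H=H_j(\theta)$. Dirichlet's theorem gives coprime $a$ and $q$ with $1\le q\le2X^j/H$ and $|q\theta-a|\le\frac12HX^{-j}$. Then $H\le q+H/2$, and so
\begin{align}\label{dir}
 |\theta-a/q|\le q^{-2}\quad\text{and}\quad H/2\le q\le2X^j/H.
\end{align}

Our first lemma describes the sums that remain after differencing.

\begin{lemma}\label{L1}
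Let $W$ be a smooth function supported on $|x|\ll X$, with $W^{(l)}\ll_lX^{-l}$ for all $l\ge0$. Let $p(x)=c_mx^m+\dots+c_0\in\Z[x]$, where $c_l\ll X^{k-l}$, and put
\begin{align*}
 f(\alpha,\lambda)=X^{-1}\sum_{x\in\Z}W(x)e(\alpha p(x)+\lambda x).
\end{align*}
\begin{enumerate}[(a)]
\item One has $f(\alpha,\lambda)\ll X^\eps H_m(c_m\alpha)^{-1/w}$.
\item If $c_m\ne0$, then $\oint\sup_\lambda|f(\alpha,\lambda)|^v\dd\alpha\ll X^{-m+\eps}$.
\item If $q\in\N$ and $q+X^k\|q\alpha\|\le Q\le X$, then for every $A\in\N$ one has
\[ f(\alpha,\lambda)\ll_A\bigl(1+(X/Q)\|q\lambda\|\bigr)^{-A}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{weyl} and \eqref{dir} by partial summation.

For (b), observe that $f^{v/2}$ is a trigonometric polynomial in $\lambda$ with $O(X)$ terms. By Cauchy's inequality and Parseval's identity, $\sup_\lambda|f|^v\ll X\oint|f|^v\dd\lambda$. The integral in (b) is therefore $\ll X^{1-v}$ times the number of integer vectors $|\bx|\ll X$ for which the sums $y_l=\sum_{i=1}^v(-1)^ix_i^l$ satisfy
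\begin{align*}
 y_1=0,\qquad c_2y_2+\dots+c_my_m=0.
\end{align*}
There are $O(X^{v/2-m-1})$ choices for $y_2,\dots,y_{m-1}$, and they determine $y_m$. By \eqref{vmvt} and orthogonality, each $\by$ arises from $O(X^{v/2+\eps})$ vectors $\bx$. This proves (b).

For (c), write $\alpha=a/q+\gamma$ with $|\gamma|\le(Q/q)X^{-k}$, and set
\begin{align*}
 \phi(x)=W(x)e(\gamma p(x)),\qquad\chi(x)=e(ap(x)/q+\lambda x).
\end{align*}
On the support of $W$ we have $\gamma p^{(l)}\ll(Q/q)X^{-l}$. As $Q\ge q$, this gives $\phi^{(A)}\ll_A(Q/(qX))^A$, and hence $\partial_q^A\phi\ll_A(Q/X)^A$. Since $\chi(x-q)=e(-q\lambda)\chi(x)$ for $x\in\Z$, we find that
\begin{align*}
 (e(-q\lambda)-1)^Af(\alpha,\lambda)=X^{-1}\sum_{x\in\Z}\chi(x)\,\partial_q^A\phi(x)\ll_A(Q/X)^A.
\end{align*}
Together with the trivial bound $f\ll1$, this proves (c).
\end{proof}

Averaging over a differencing variable raises the degree of the height by one.

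\begin{lemma}\label{L2}
For $j\ge2$ and all $\theta,\theta'\in\R$ one has
\begin{align*}
 X^{-1}\sum_{|h|\le5X}H_j(h\theta+\theta')^{-1}\ll X^\eps H_{j+1}(\theta)^{-1}.
\end{align*}
\end{lemma}

\begin{proof}
Put $H=H_{j+1}(\theta)\le X$. The terms of height $X$ contribute $O(1/X)$. By dyadic summation it thus suffices to show, for $1\le B\le X$, that $O(X^{1+\eps}B/H)$ terms have height less than $B$.

For each such $h$ there is a natural number $b\le B$ with $\|b(h\theta+\theta')\|\le BX^{-j}$. For each $b$, subtract one solution $h$ from all of them. This bounds the number of terms by the number of pairs $(b,h)$ with $b\le B$, $|h|\le10X$ and $\|bh\theta\|\le2BX^{-j}$. By the divisor bound, this is
\begin{align*}
 \ll B+X^\eps\,\#\{1\le y\le10BX:\|y\theta\|\le2BX^{-j}\}.
\end{align*}
Take $q$ as in \eqref{dir}, with $j+1$ in place of $j$. Any $q$ consecutive integers contain $O(1+qBX^{-j})$ of these $y$. Their total number is therefore
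\begin{align*}
 \ll(1+BX/q)(1+qBX^{-j})=1+BX/q+qBX^{-j}+B^2X^{1-j}\ll BX/H,
\end{align*}
as required.
\end{proof}

We turn to the forms of degree $d$. For $\uh=(\bh_1,\dots,\bh_r)$, let $M(\uh)$ be the $s\times\rho$ matrix with entries
\begin{align*}
 M_{ij}(\uh)=\sum_{i_1,\dots,i_r}\frac{\partial^dG_j}{\partial x_i\,\partial x_{i_1}\cdots\partial x_{i_r}}\,h_{1,i_1}\cdots h_{r,i_r}.
\end{align*}
Thus $\partial_{\bh_1}\cdots\partial_{\bh_r}(\bbet\cdot\bG(\bx))$ equals $\bx\cdot M(\uh)\bbet$ plus a term independent of $\bx$.

\begin{lemma}\label{L3}
Let $P,B\ge1$ and $\btet\in\R^\rho$, and put $R=\min_{b\in\N}(b+P^d\|b\btet\|)$. Then, uniformly in $\uy\in\R^{rs}$,
\begin{align*}
 \#\{\uz\in\Z^{rs}\cap[0,P)^{rs}:\|M(\uy+\uz)\btet\|\le B/P\}\ll B^sP^{rs}R^{-s^*/(\rho r)}.
\end{align*}
\end{lemma}

\begin{proof}
Let $U(Y,\delta)$ be the number of integral $\uz$ with $|\uz|<Y$ and $\|M(\uz)\btet\|<\delta$. We first remove the shift. Fix $\bz_2,\dots,\bz_r$. Modulo $\Z^s$, the admissible values of $M(\uy+\uz)\btet$ lie in $O(B^s)$ cubes of side less than $2^{-r}/P$. Choose the cube that receives the most $\bz_1$, and subtract one of these $\bz_1$ from all of them. By linearity we obtain equally many solutions of
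\begin{align*}
 |\bz_1|<P,\qquad\|M(\bz_1,\by_2+\bz_2,\dots,\by_r+\bz_r)\btet\|<2^{-r}/P.
\end{align*}
Subtracting a solution in each of $\bz_2,\dots,\bz_r$ in turn removes the other shifts, and doubles the tolerance each time. The count in the lemma is therefore $\ll B^sU(P,1/P)$.

Each of the maps $\bz_l\mapsto M(\uz)\btet$ has a symmetric matrix. For $1\le Y\le P$, we may thus apply \eqref{shrink} with $\tau=Y/P$ to $\bz_1,\dots,\bz_r$ successively, obtaining
\begin{align*}
 U(P,1/P)\ll(P/Y)^{rs}\,U(Y,Y^rP^{-d}).
\end{align*}
Suppose that some $\uz$ counted on the right has $\rk M(\uz)=\rho$. Take a non-singular $\rho\times\rho$ submatrix, with determinant $\pm b$, and multiply by its adjugate. We find that $1\le b\ll Y^{\rho r}$ and $\|b\btet\|\ll Y^{\rho r}P^{-d}$. Hence $R\le CY^{\rho r}$, where $C\ge1$ depends only on $\bG$.

We exclude this by defining $Y$ through $R=2CY^{\rho r}$. Dirichlet's theorem provides $b\le P^{\rho r}$ with $\|b\btet\|\le P^{-r}$, so $R\le2P^{\rho r}$ and $Y\le P$. If $Y<1$, then $R\ll1$ and the lemma is trivial. Otherwise, every $\uz$ counted by $U(Y,Y^rP^{-d})$ lies on the cone
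\begin{align*}
 \calZ=\{\uz\in\C^{rs}:\rk M(\uz)<\rho\}.
\end{align*}
Since $M_{ij}(\bx,\dots,\bx)=r!\,\partial G_j(\bx)/\partial x_i$, the $(r-1)s$ linear equations $\bz_1=\dots=\bz_r$ cut out a copy of $\calV^*(\bG)$ from $\calZ$. Thus $\dim\calZ\le rs-s^*$, and the trivial bound for integer points on a variety gives $U(Y,Y^rP^{-d})\ll Y^{rs-s^*}$. Hence $U(P,1/P)\ll P^{rs}Y^{-s^*}$, which proves the lemma.
\end{proof}

\section{The circle method: Minor arcs}\label{S3}

Let $F(\bx)=a_1x_1^k+\dots+a_sx_s^k$ with all $a_i\ne0$, and put
\begin{align*}
 t=\frac{s}{2^r},\qquad\kappa=\frac{s^*}{2^r\rho r}.
\end{align*}
To each point $(\alpha,\bbet)$ we attach the height $Q=H_k(\alpha)$. When $Q<X$, we let $q$ be the least natural number with $q+X^k\|q\alpha\|=Q$, and we set
\begin{align*}
 P=X/Q,\qquad R=\min_{b\in\N}\bigl(b+P^d\|bq^d\bbet\|\bigr).
\end{align*}
Note that $qP\le X$ and $1\le R\le X^d$. The following inequality is the heart of the proof.

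\begin{proposition}\label{P}
Whenever $Q<X$, one has $T(\alpha,\bbet)\ll X^{s+\eps}Q^{-t/w}R^{-\kappa}$.
\end{proposition}

We begin with the differencing step, which is valid for all $(\alpha,\bbet)$. Fix a smooth real function $\omega$ that is supported on $[-2,2]$ and equals $1$ on $[-1,1]$. By orthogonality,
\begin{align*}
 T(\alpha,\bbet)=\oint\Bigl(\sum_{|\by|\le X}e(-\bxi\cdot\by)\Bigr)\Bigl(\sum_{\bx\in\Z^s}e\bigl(\alpha F(\bx)+\bbet\cdot\bG(\bx)+\bxi\cdot\bx\bigr)\prod_{i=1}^s\omega(x_i/X)\Bigr)\dd\bxi.
\end{align*}
The first factor has $L^1$-norm $O((\log X)^s)$. To the second we apply $r$ Weyl differencing steps. These remove $\bxi$ and make $\bbet\cdot\bG$ linear, so that the sum over $\bx$ factorises. For $\bh\in\Z^r$ put
\begin{align*}
 f_i(\alpha,\lambda;\bh)=X^{-1}\sum_{x\in\Z}e\bigl(\alpha a_i\partial_{h_1}\cdots\partial_{h_r}x^k+\lambda x\bigr)\prod_{\be\in\{0,1\}^r}\omega\Bigl(\frac{x+\be\cdot\bh}{X}\Bigr).
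\end{align*}
Writing $\bh^{(i)}=(h_{1,i},\dots,h_{r,i})$ and $\blam=M(\uh)\bbet$, we obtain
\begin{align}\label{diff}
 |X^{-s}T(\alpha,\bbet)|^{2^r}\ll X^{-rs+\eps}\sum_{\uh\in\Z^{rs}}\Phi(\uh),\qquad\text{where}\quad\Phi(\uh)=\prod_{i=1}^s|f_i(\alpha,\lambda_i;\bh^{(i)})|.
\end{align}
The sum $f_i$ vanishes unless $|\bh|\le4X$. In that range it satisfies the hypotheses of Lemma~\ref{L1} uniformly, and its coefficient $c_m$ is
\begin{align*}
 \ell_i(\bh)=a_i(k!/m!)\,h_1\cdots h_r.
\end{align*}
Since $m+r=k$, H\"older's inequality and $r$ applications of Lemma~\ref{L2} give
\begin{align}\label{avg}
 X^{-r}\sum_{|\bh|\le5X}H_m(\alpha\ell_i(\bh))^{-1/w}\ll X^\eps Q^{-1/w}.
\end{align}

\begin{proof}[Proof of Proposition~\ref{P}]
Put $\Psi(\uh)=\prod_iH_m(\alpha\ell_i(\bh^{(i)}))^{-1/w}$. By Lemma~\ref{L1}(a) we have $\Phi(\uh)\ll X^\eps\Psi(\uh)$. By Lemma~\ref{L1}(c) we have $\Phi(\uh)\ll_AX^{-A}$ for every $A$, unless
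\begin{align}\label{near}
 \|qM(\uh)\bbet\|\le X^\eps/P.
\end{align}

Fix $|\uh|\le5X$, and consider the progression of points $\uh+q\uz$ with $\uz\in\Z^{rs}\cap[0,P)^{rs}$. Along it, each $\ell_i$ changes by $q$ times an integer of size $O(PX^{r-1})$. Modulo $1$, the number $\alpha\ell_i$ therefore changes by $O(QX^{-k}\cdot PX^{r-1})=O(X^{-m})$, and \eqref{stable} shows that
\begin{align*}
 \Psi(\uh+q\uz)\asymp\Psi(\uh).
\end{align*}
Moreover, multilinearity gives
\begin{align*}
 qM(\uh+q\uz)\bbet=M(\uh/q+\uz)\,q^d\bbet.
\end{align*}
By Lemma~\ref{L3} with $\btet=q^d\bbet$, only $O(X^\eps P^{rs}R^{-s^*/(\rho r)})$ points of the progression satisfy \eqref{near}. Since $|q\uz|\le X$, averaging over $\uz$ now yields
\begin{align*}
 \sum_{\uh}\Phi(\uh)\le\sum_{|\uh|\le5X}P^{-rs}\sum_{\uz}\Phi(\uh+q\uz)\ll X^\eps R^{-s^*/(\rho r)}\sum_{|\uh|\le5X}\Psi(\uh)+X^{rs-A}.
\end{align*}
The last sum factorises, and is $O(X^{rs+\eps}Q^{-s/w})$ by \eqref{avg}. The proposition follows from \eqref{diff} on taking $A$ large.
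\end{proof}

For $L\ge1$, let $\frM(L)\subseteq(\R/\Z)^{\rho+1}$ be the set of points of the shape
\begin{align}\label{arcs}
 (\alpha,\bbet)=\ba/q'+(\gamma_0X^{-k},\gamma_1X^{-d},\dots,\gamma_\rho X^{-d}),
\end{align}
where $\ba\in\Z^{\rho+1}$, $q'\in\N$, $q'\le L$ and $|\bgam|\le L$. Denote its complement by $\frm(L)$.

\begin{lemma}\label{L4}
Assume \eqref{birch} and \eqref{main}. There is an $\eta\in(0,1)$ such that, for $1\le L\le X$,
\begin{align*}
 \int_{\frm(L)}|T(\alpha,\bbet)|\dd\alpha\dd\bbet\ll X^{s-K+\eps}L^{-\eta}.
\end{align*}
\end{lemma}

\begin{proof}
The two hypotheses say precisely that $\kappa>\rho+1$ and $m+(t-v)/w>K$. The second implies that $t>v$ and, since $v>w$, that $t/w>\rho d+2$.

Consider first the points with $Q=X$. Put $g_i(\alpha)=X^{-r}\sum_\bh\sup_\lambda|f_i(\alpha,\lambda;\bh)|$. Then \eqref{diff} gives $T(\alpha,\bbet)\ll X^{s+\eps}\sum_ig_i(\alpha)^t$. At the points in question, $g_i(\alpha)\ll X^{-1/w+\eps}$ by Lemma~\ref{L1}(a) and \eqref{avg}. The terms with $\ell_i(\bh)=0$ contribute $O(1/X)$ to $g_i$, so Lemma~\ref{L1}(b) and Minkowski's inequality show that $\oint g_i(\alpha)^v\dd\alpha\ll X^{-m+\eps}$. These points therefore contribute $O(X^{s-m-(t-v)/w+\eps})$, which is acceptable if $\eta$ is small.

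Now let $Q<X$. The set of $\alpha$ with $Q\le2Q_0$ has measure $O(Q_0^2X^{-k})$. For each such $\alpha$, the set of $\bbet$ with $R\le2R_0$ has measure $O(R_0^{\rho+1}(Q_0/X)^{\rho d})$, because multiplication by $bq^d$ preserves measure on the torus. By Proposition~\ref{P}, the points with $Q_0\le Q<2Q_0$ and $R_0\le R<2R_0$ contribute
\begin{align*}
 \ll X^{s-K+\eps}\,Q_0^{\rho d+2-t/w}\,R_0^{\rho+1-\kappa},
\end{align*}
and the exponents of $Q_0$ and $R_0$ are both negative. Taking $q'=bq^d$, where $b$ attains the minimum defining $R$, we see that $(\alpha,\bbet)\in\frM(Q^dR)$. Hence $QR>L^{1/d}$ on $\frm(L)$. The lemma follows on summing over the $O((\log X)^2)$ dyadic pairs $(Q_0,R_0)$.
\end{proof}

The mean value was used only when $Q=X$, and the pointwise bound for $g_i$ suffices there if $t/w>K$. For $k=d+1$ we may therefore relax \eqref{main} to $s>2^d(k+\rho d)$. When $\rho=1$, this is the bound of \cite{TJ1}.

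\section{The circle method: Major arcs}\label{S4}

Write $\bF=(F,G_1,\dots,G_\rho)$, and define
\begin{align*}
 S(q,\ba)=q^{-s}\sum_{\bx\bmod q}e(\ba\cdot\bF(\bx)/q),\qquad I(\bgam)=\int_{[-1,1]^s}e(\bgam\cdot\bF(\bxi))\dd\bxi.
\end{align*}
Put
\begin{align*}
 \calC(L)=\Bigl(\sum_{q\le L}\ \sum_{\substack{\ba\bmod q\\(q,\ba)=1}}S(q,\ba)\Bigr)\Bigl(\int_{|\bgam|\le L}I(\bgam)\dd\bgam\Bigr),
\end{align*}
and let $\calC^*(L)$ be the same expression with $|S|$ and $|I|$ in place of $S$ and $I$. Neither quantity depends on $X$.

Let $L$ be large and $X=L^{2\rho+6}$. The boxes about distinct rational points that make up $\frM(2L)$ are disjoint, and their total measure is $O(L^{2\rho+3}X^{-K})$. At a point \eqref{arcs} of $\frM(2L)$, split the sum $T$ into residue classes modulo $q'$ and compare each part with an integral. The phase $\bgam\cdot\bF(\bx/X)$ has gradient $O(L/X)$, so this gives
\begin{align*}
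 T(\alpha,\bbet)=X^sS(q',\ba)I(\bgam)+O(X^{s-1}L^2).
\end{align*}
The integral of the error term over $\frM(2L)$ is $O(X^{s-K}/L)$. Integrating $T$ over $\frM(L)$ and applying Lemma~\ref{L4} to the complement, we obtain
\begin{align}\label{trunc}
 X^{K-s}N_{F,\bG}(X)=X^{K-s}\oint T(\alpha,\bbet)\dd\alpha\dd\bbet=\calC(L)+O(L^{-\eta/2}).
\end{align}
Next we integrate $|T|$ over $\frM(2L)\setminus\frM(L)$. This set lies in $\frm(L)$, so the same lemma gives
\begin{align*}
 \calC^*(2L)-\calC^*(L)=X^{K-s}\int_{\frM(2L)\setminus\frM(L)}|T(\alpha,\bbet)|\dd\alpha\dd\bbet+O(1/L)\ll L^{-\eta/2}.
\end{align*}
This estimate holds for every large $L$, and may be summed over $L,2L,4L,\dots$. Thus $\calC^*(L)$ is bounded. Both of its factors are positive and non-decreasing, so the complete singular series $\frS$ and singular integral $\frJ$ converge absolutely. The same summation shows that $\calC(L)=\frS\frJ+O(L^{-\eta/2})$. By \eqref{trunc}, we conclude that
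\begin{align*}
 N_{F,\bG}(X)=X^{s-K}\bigl(\frS\frJ+O(X^{-\nu})\bigr),\qquad\nu=\eta/(4\rho+12).
\end{align*}

The constant is identified in the usual way. The $q$-th term of $\frS$ is multiplicative in $q$. By orthogonality, the terms with $q\mid p^h$ add up to $p^{h(\rho+1-s)}\Gamma(p^h)$, where $\Gamma(p^h)$ counts the zeros of $\bF$ modulo $p^h$. Hence $\frS$ is the absolutely convergent product of the densities
\begin{align*}
 \chi_p=\lim_{h\to\infty}p^{h(\rho+1-s)}\Gamma(p^h).
\end{align*}
The function $I$ is the Fourier transform of the image under $\bF$ of Lebesgue measure on $[-1,1]^s$. Since $I$ is integrable, this measure has a continuous density, whose value at the origin is $\frJ$. Thus
\begin{align*}
 \frJ=\chi_\infty=\lim_{\tau\to0^+}(2\tau)^{-\rho-1}\vol\{\bxi\in[-1,1]^s:|\bF(\bxi)|\le\tau\}.
\end{align*}
A non-singular local zero can be scaled into $\Z_p^s$ or $(-1,1)^s$. The corresponding density is then positive, by Hensel's lemma or the implicit function theorem. This completes the proof of Theorem~\ref{T2}.

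\section{The endgame}\label{S5}

Theorem~\ref{T1} is the case $\rho=1$ and $s^*=s$ of Theorem~\ref{T2}. Indeed, since $w\ge2$, its hypothesis gives $s>2^d(2d-1)$, which implies \eqref{birch}.

For Theorem~\ref{T3}, write $F=\psi_1(\bx^{(1)})+\dots+\psi_u(\bx^{(u)})$. The differenced sum now factorises over the blocks. So \eqref{diff} holds with $u$ factors
\begin{align*}
 f_i(\alpha,\blam;\bh)=X^{-n}\sum_{\bx\in\Z^n}W_\bh(\bx)\,e\bigl(\alpha\partial_{\bh_1}\cdots\partial_{\bh_r}\psi_i(\bx)+\blam\cdot\bx\bigr),
\end{align*}
where $\blam\in\R^n$, $\bh=(\bh_1,\dots,\bh_r)\in\Z^{nr}$, and $W_\bh$ is the product of the previous weights over the $n$ coordinates. As in \cite{TJ2}, we reduce to one variable by summing along lines. Fix a non-zero $\bc\in\Z^n$. The support of $W_\bh$ meets $O(X^{n-1})$ cosets of $\Z\bc$. Thus $|f_i|$ is at most $X^{1-n}$ times a sum of $O(X^{n-1})$ terms $|f(\alpha,\blam\cdot\bc)|$, each $f$ being as in Lemma~\ref{L1}.

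Taking the unit vectors for $\bc$ shows that $f_i$ satisfies part (c) of that lemma, with $\|q\blam\|$ in place of $\|q\lambda\|$. Next choose $\bc$ with $\psi_i(\bc)\ne0$. On every coset, the coefficient $c_m$ is then
\begin{align*}
 \ell_i(\bh)=\bigl((\bh_1\cdot\nabla)\cdots(\bh_r\cdot\nabla)\psi_i\bigr)(\bc),
\end{align*}
so $f_i$ also satisfies (a) and (b) with this coefficient. The integral multilinear form $\ell_i$ is non-zero, since $\ell_i(\bc,\dots,\bc)=(k!/m!)\psi_i(\bc)$. It therefore vanishes at only $O(X^{nr-1})$ points with $|\bh|\le4X$. Choose a monomial that occurs in $\ell_i$, and apply Lemma~\ref{L2} to its $r$ variables in turn, keeping all other variables fixed. This gives \eqref{avg}, with the normalising factor $X^{-nr}$. Section~\ref{S3} used no other properties of $f_i$ and $\ell_i$, so it applies with $t=u/2^r$ and the same normalisation in $g_i$. Section~\ref{S4} did not use the shape of $F$. This proves Theorem~\ref{T3}.

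It remains to compare our hypotheses with those of \cite{BP}. Put $j=k-d$, so that $v=(j+1)(j+2)$ and $w=\min\{2^j,j(j+1)\}$. We claim that
\begin{align}\label{compare}
 w\le2\sigma_0(j)\qquad\text{and}\qquad v-w\le\min\{4s_0(j),2w\}.
\end{align}
For $j=1,2,3,4$ we have $w=2^j=2s_0(j)=2\sigma_0(j)$, and the respective values $v=6,12,20,30$ are at most $3w$. For $j\ge5$ we have $w=j(j+1)\le2^j$ and $\lfloor\sqrt{2j}\rfloor\ge3$. The first inequality then follows from
\begin{align*}
 2\bigl((j-1)(j-2)+6\bigr)-j(j+1)=j^2-7j+16>0,
\end{align*}
and the second from $v-w=2j+2$ and $s_0(j)\ge j$.

By \eqref{compare}, the right-hand side of \eqref{main} is
\begin{align*}
 2^{d-1}\bigl(v-w+(\rho+1)dw\bigr)\le2^{d+1}s_0(j)+2^d(\rho+1)d\,\sigma_0(j).
\end{align*}
Hence \eqref{BP1} implies \eqref{main}, and Theorems~1.1 and~1.3 of \cite{BP} follow from Theorems~\ref{T1} and~\ref{T2}. Finally, the hypotheses of \cite[Theorem~1.7]{BP} imply both \eqref{birch} and the inequality $u>2^{d+1}(\rho d+2)\sigma_0(k)$. Since $\sigma_0$ is increasing, \eqref{compare} shows that the right-hand side of \eqref{main} is at most
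\begin{align*}
 2^{d-1}(\rho d+d+2)w\le2^{d+1}(\rho d+2)\sigma_0(k).
\end{align*}
That theorem is therefore contained in Theorem~\ref{T3}.

\end{document}
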